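\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newenvironment{proof}[1][\hspace{-1.0ex}]%
{\par\addvspace{1mm}{\it Proof\hspace{1.0ex}{#1}.} }%
{\quad$\Box$\par\addvspace{1mm}}

\newcommand{\Z}{\mathbb{Z}}


\begin{document}

\title{Not every latin square can be partitioned into $2$-plexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A well-known strengthening of Ryser's conjecture, due to Rodney and
Wanless, says that every latin square of order $q$ contains
$\lfloor q/2\rfloor$ disjoint $2$-plexes. We disprove it for all
sufficiently large orders, odd and even. Moreover, for every large $q$ we
construct a latin square of order $q$ with an entry that lies in no
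$k$-plex with $k\leq q^{1/100}$. We give an explicit counterexample of
order $64$. For every multiple $q$ of $64$ we find a latin square with at
most $29q/60$ disjoint $2$-plexes. The proofs do not use a computer.
\end{abstract}

Keywords: transversal, latin square, plex, Ryser's conjecture, latin trade,
Sierpi\'nski triangle.

MSC[2020] 05B15

\section{Introduction}

Let $\Z_q$ be the group of residues modulo $q$. A {\it line} of $\Z_q^3$ is
obtained by fixing two coordinates, and a {\it hyperplane} by fixing one. A
{\it latin square} of order $q$ is a set $L\subset\Z_q^3$ that meets every
line exactly once. Its elements are called {\it entries}. The $3q$
hyperplanes correspond to the rows, the columns and the symbols of the
square. The {\it cyclic square} is $C_q=\{(x,y,z): x+y+z=0\}$.

A {\it $k$-plex} of $L$ is a subset of $L$ with exactly $k$ entries in every
hyperplane. We call $k$ the {\it size} of the plex. A $1$-plex is a {\it
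transversal}. The complement of a union of disjoint plexes is again a plex.

In 1967, Ryser \cite{Ryser} posed the conjecture that transversals exist in
all latin squares of odd order. For even $q$ the cyclic square has none, and
$2$-plexes are the natural substitute. Rodney conjectured that every latin
square of order at least $2$ has a $2$-plex. The following statement
contains both conjectures. It appears in the paper of Wanless \cite{Wan02}
and is also attributed to Rodney (see the survey \cite{Wan11}).

\begin{conjecture}\label{conj}
Every latin square of order $q$ has $\lfloor q/2\rfloor$ disjoint
$2$-plexes. In other words, it can be partitioned into $2$-plexes if $q$ is
even, and into $2$-plexes and one transversal if $q$ is odd.
\end{conjecture}

In 2003, Vaughan-Lee and Wanless \cite{VLW} confirmed Conjecture \ref{conj}
for the Cayley tables of soluble groups. By computations of Egan and Wanless
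\cite{EW11}, it holds for $q\leq 9$. Bowtell and Montgomery \cite{BM} proved
that almost every latin square splits into transversals, so the conjecture
holds for almost all squares. In this paper we show that it fails for every
sufficiently large order (Corollary \ref{cor}), and already for order $64$
(Theorem \ref{th64}).

In 2006, Wanless and Webb \cite{WW} constructed, for every $q>3$, a latin
square with an entry that lies in no transversal (see also Evans
\cite{Evans}). In 2008, Egan and Wanless \cite{EW08} found latin squares of
even order that have plexes of odd size but no small ones. Further squares
with restricted transversals are given in \cite{GW} and \cite{Luria}. As far
as we know, no earlier construction excludes an entry from all $2$-plexes.
We exclude an entry from all plexes of size at most $q^{1/100}$ (Theorem
\ref{thentry}). We also construct squares in which disjoint small plexes
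always miss a positive proportion of the entries (Theorems \ref{th64} and
\ref{thpack}). So the conjecture cannot be repaired by allowing larger plexes
of bounded size, or by allowing $o(q^2)$ entries to stay uncovered.

We use three known ideas. The first is to sum over a plex the deviations of
its entries from the cyclic square. This is the Delta lemma of \cite{WW},
\cite{Evans} and \cite{EW08}. The second is Dr\'apal's construction
\cite{Drapal} of latin trades from dissections into triangles, which was
developed by Szabados \cite{Szab}. The third is the count of digits that
occurs in Strassen's work on tensors \cite{Str} and in the bound on cap sets
\cite{EG}. What is new is the use of the Sierpi\'nski dissection. It
preserves the total deviation, but it moves all deviations of one sign into
very few hyperplanes, and a small plex can collect little from these.

We do not decide Ryser's conjecture, or Rodney's conjecture on a single
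$2$-plex. Montgomery \cite{Mont} proved that every large latin square has a
partial transversal of size $q-1$. Nor do we decide Wanless's extension of
Ryser's conjecture to latin hypercubes \cite{Wan11}, which Perezhogin,
Potapov and Vladimirov \cite{PPV} proved for order $5$.

\section{Main Results}

A {\it marked square} is a latin square $L$ of order $q$ together with a
function $\delta:L\to\Z$ such that
\begin{equation}\label{eqmark}
x+y+z+\delta(x,y,z)\equiv 0 \pmod q \qquad\text{for all } (x,y,z)\in L .
\end{equation}
The integer $\delta(e)$ is the {\it mark} of the entry $e$. For $P\subseteq L$
we put $\delta(P)=\sum_{e\in P}\delta(e)$.

A {\it cover} of a function $f:L\to\Z$ is an assignment of nonnegative real
weights to the $3q$ hyperplanes such that, for every entry $e$, the three
hyperplanes through $e$ have total weight at least $f(e)$. The {\it weight}
of a cover is the sum of all $3q$ weights. Let $\tau^+$ be the least weight
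of a cover of $\delta$, and let $\tau^-$ be the least weight of a cover of
$-\delta$. To bound $\tau^+$, we may split the entries with positive marks
into groups, cover each group and add the covers. The same applies to
$\tau^-$ and the negative marks.

\begin{lemma}\label{lemplex}
Let $P$ be a $k$-plex of a marked square of order $q$.

$(1)$ The number $2\delta(P)$ is divisible by $q$. If $k$ is even, then
$\delta(P)$ is divisible by $q$.

$(2)$ $\delta(P)\leq k\tau^+$.

$(3)$ $\delta(P)\geq\delta(e)-k\tau^-$ for every $e\in P$.
\end{lemma}
\begin{proof}
Summing (\ref{eqmark}) over $P$ gives
$\delta(P)\equiv-3k\,q(q-1)/2\pmod q$, which proves (1). Take a cover of
weight $\tau$, and let $u(e)\geq0$ be the total weight of the hyperplanes
through $e$. Every hyperplane contains $k$ entries of $P$, so
$\sum_{e\in P}u(e)=k\tau$. For an optimal cover of $\delta$ this gives (2).
For an optimal cover of $-\delta$ it gives
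$-\delta(P\setminus\{e\})\leq k\tau^-$, which is (3).
\end{proof}

The next three propositions describe our constructions. Proposition
\ref{prop2} is proved in Section 3, and Propositions \ref{proptri} and
\ref{propstrip} are proved in Section 5.

\begin{proposition}\label{prop2}
For every $m=2^\ell$, $\ell\geq1$, there is a marked square $L$ of order $m$
with $\delta(L)=m$ and $\tau^+\leq 3m^{0.92}$. For $m=64$ it has
$\tau^+\leq30$.
\end{proposition}

\begin{proposition}\label{proptri}
For every sufficiently large $m$ there is a marked square $L$ of order $m$
with $\delta(L)=m$ and $\tau^+\leq m^{0.98}/3$.
\end{proposition}

\begin{proposition}\label{propstrip}
Let $q$ be sufficiently large and $K=\lfloor q^{1/100}\rfloor$. There is a
marked square of order $q$ with an entry $e$ such that $K\tau^-<\delta(e)$
and $K\tau^+<q/2$.
\end{proposition}

\begin{theorem}\label{thentry}
For every sufficiently large $q$ there is a latin square of order $q$ with
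an entry that lies in no $k$-plex with $k\leq q^{1/100}$.
\end{theorem}
\begin{proof}
Take the square and the entry $e$ from Proposition \ref{propstrip}. Suppose
that $e$ lies in a $k$-plex $P$ with $k\leq K$. By Lemma \ref{lemplex} (2,3),
we have $0<\delta(P)<q/2$. This contradicts Lemma \ref{lemplex} (1).
\end{proof}

If a square satisfies Conjecture \ref{conj}, then each of its entries lies
in a plex of size $1$ or $2$. Hence we obtain

\begin{corollary}\label{cor}
Conjecture \ref{conj} is false for every sufficiently large order.
\end{corollary}

To leave many entries uncovered, we repeat a marked square periodically.

\begin{lemma}\label{lemblow}
Let $L_0$ be a marked square of order $m$ with $\delta(L_0)=m$ and
$\tau^+\leq U$, and let $q$ be a multiple of $m$. Then there is a latin
square $L$ of order $q$ with the following property. Suppose that in a family
of disjoint plexes of $L$ every size $k$ satisfies $kU<m/2$, or is even and
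satisfies $kU<m$. Then the sum of the sizes is at most $q-q/U$.
\end{lemma}
\begin{proof}
Let $q=tm$. For $v\in\Z_q^3$ denote by $\bar v$ its reduction modulo $m$. Put
$$
L=\{v=(x,y,z)\in\Z_q^3:\ \bar v\in L_0,\ \
x+y+z+\delta(\bar v)\equiv0 \!\!\pmod q\},
$$
and set $\delta(v)=\delta(\bar v)$. Two coordinates of $v$ determine $\bar v$,
and then the congruence determines the third coordinate. By (\ref{eqmark})
for $L_0$, this coordinate has the required residue modulo $m$. So $L$ is a
marked square.

Every entry of $L_0$ has $t^2$ preimages in $L$, hence $\delta(L)=t^2m=tq$.
Give each hyperplane of $\Z_q^3$ the weight of its reduction in an optimal
cover for $L_0$. This shows that $L$ has $\tau^+\leq tU$.

Let $P$ be a $k$-plex from the family. By Lemma \ref{lemplex} (2), either
$\delta(P)<q/2$, or $k$ is even and $\delta(P)<q$. In both cases Lemma
\ref{lemplex} (1) gives $\delta(P)\leq0$. The entries outside the family form
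a $\rho$-plex $R$ for some $\rho$. Therefore
$$
tq=\delta(L)\leq\delta(R)\leq\rho tU ,
$$
that is, $\rho\geq q/U$.
\end{proof}

\begin{theorem}\label{th64}
For every multiple $q$ of $64$ there is a latin square of order $q$ with at
most $29q/60$ disjoint $2$-plexes. In particular, there is a latin square of
order $64$ with at most $30$ disjoint $2$-plexes.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lemblow} to the square of order $m=64$ from Proposition
\ref{prop2}, with $U=30$. Since $2U<64$, the number of disjoint $2$-plexes is
at most $(q-q/30)/2$.
\end{proof}

\begin{theorem}\label{thpack}
Let $m$ be sufficiently large and let $q$ be a multiple of $m$. There is a
latin square of order $q$ in which every family of disjoint plexes of sizes
at most $m^{1/50}$ misses at least $q^2/m^{0.98}$ entries.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lemblow} to the square from Proposition \ref{proptri}, with
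$U=m^{0.98}/3$. If $k\leq m^{1/50}$, then $kU<m/2$. So the missed entries
form a plex of size at least $q/U$.
\end{proof}

For a fixed $m$, which may be odd, Theorem \ref{thpack} gives a positive
proportion of missed entries. For $m=q$ it applies to every large order.

\section{The Sierpi\'nski trade}

Consider an entry $(x,y,z)$ of a marked square with mark $2c$, where
$c\not\equiv0\pmod q$. Suppose that the square also contains
$$
(x,y+c,z+c),\qquad (x+c,y,z+c),\qquad (x+c,y+c,z),
$$
all with mark $0$. We call these three entries the {\it midpoints} of
$(x,y,z)$. To {\it split} $(x,y,z)$ means to replace it and its midpoints by
$$
(x+c,y,z),\quad (x,y+c,z),\quad (x,y,z+c)\quad\text{with mark } c,
$$
$$
(x+c,y+c,z+c)\quad\text{with mark } -c .
$$
The eight triples form the box $\{x,x+c\}\times\{y,y+c\}\times\{z,z+c\}$.
Every line that meets this box contains one removed triple and one added
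triple. So the result is a latin square, and (\ref{eqmark}) still holds. The
sum of all marks does not change, because $3c-c=2c$.

Geometrically, an entry with mark $2c$ is a triangle with side $2|c|$, and
splitting cuts it into four equal triangles. We now iterate this on the three
corner triangles.

Let $M=2^\ell$, $\ell\geq1$. Let $e=(x,y,z)$ be an entry with mark $Md$, where
$d$ is a nonzero integer of either sign and $M|d|\leq q$. For
$0\leq i_1,i_2,i_3<M$ write
$$
[i_1,i_2,i_3]=(x+i_1d,\ y+i_2d,\ z+i_3d).
$$
These elements of $\Z_q^3$ are pairwise different. Those with $i_1+i_2+i_3=M$
are called the {\it grid points} of $e$. Denote by $w(i)$ the number of ones
in the binary expansion of $i$.

\begin{lemma}\label{lemgasket}
Suppose that all grid points of $e$ are entries of the square and have mark
$0$. Then we can obtain a marked square with the same sum of marks by
removing $e$ and some grid points, and adding entries of the following two
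kinds.

$(a)$ Entries $[i_1,i_2,i_3]$ with mark $d$, where
$w(i_1)+w(i_2)+w(i_3)=\ell$. The absolute values of their marks have a cover
of weight at most $3M^{0.92}|d|$.

$(b)$ For $s=1,2,4,\dots,M/2$, entries $[i_1,i_2,i_3]$ with mark $-sd$, where
$i_1$ is an odd multiple of $s$. The absolute values of their marks have a
cover of weight at most $\ell M|d|/2$ that depends only on $x$, $d$ and $M$.
\end{lemma}
\begin{proof}
For $s=1,2,4,\dots,M$ let $T_s$ be the set of triples $(i_1,i_2,i_3)$ of
nonnegative integers with the following property. Each of the binary digits
of values $s,2s,\dots,M/2$ is equal to $1$ in exactly one of the three
numbers, and all other digits are $0$. Thus $T_M=\{(0,0,0)\}$, and every
triple from $T_s$ has sum $M-s$.

We perform $\ell$ rounds, for $s=M/2,M/4,\dots,1$. Before round $s$, the
square contains the entry $[i_1,i_2,i_3]$ with mark $2sd$ for every
$(i_1,i_2,i_3)\in T_{2s}$. In round $s$ we split all these entries, with
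$c=sd$. This creates the entries that correspond to $T_s$, with mark $sd$,
and the entries $[i_1+s,i_2+s,i_3+s]$ with mark $-sd$.

We must check that the midpoints are available. The midpoint
$[i_1,i_2+s,i_3+s]$ is a grid point. Two of its indices are odd multiples of
$s$, and the remaining index is a multiple of $2s$. The same holds for the
other two midpoints. Hence a midpoint determines both $s$ and the triple
$(i_1,i_2,i_3)$, so no grid point is needed twice. The entries that we split
have index sum less than $M$, so they are not grid points. Thus all splits
are possible.

After the last round, the entries with mark $d$ correspond to $T_1$. In every
triple from $T_1$, some index has at most $\ell/3$ ones. The number of
integers $i\in[0,M)$ with $w(i)\leq\ell/3$ is at most
$$
\sum_{i=0}^{M-1}2^{\ell/3-w(i)}=2^{\ell/3}(3/2)^\ell\leq M^{0.92},
$$
since $\log_23-2/3<0.92$. In each of the three directions, give weight $|d|$
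to the hyperplanes with these indices. This proves (a).

For each $s$, the entries with mark $-sd$ lie in $M/(2s)$ hyperplanes, in
which the first coordinate is $x+id$ with $i$ an odd multiple of $s$. Give
each of these hyperplanes weight $s|d|$. This proves (b).
\end{proof}

\begin{proof}[of Proposition \ref{prop2}]
In the cyclic square $C_m$, give the entry $e=(0,0,0)$ the mark $m$, and give
all other entries the mark $0$. Apply Lemma \ref{lemgasket} with $M=m$ and
$d=1$. The sum of marks remains $m$. Only the entries of kind (a) have
positive marks, so $\tau^+\leq3m^{0.92}$.

Let $m=64$. In each direction, give the hyperplane with coordinate $i$ the
weight $\max\{0,1-w(i)/3\}$. The three hyperplanes through an entry of kind
(a) have total weight at least $3-6/3=1$. So this is a cover of $\delta$, and
its weight is
$$
3\left(1+6\cdot\frac23+15\cdot\frac13\right)=30 .
$$
\end{proof}

An explicit formula for these squares is given in the Appendix.

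\section{Latin squares from tilings}

For an arbitrary order we first need a square with an entry whose mark is
divisible by a large power of $2$. We obtain it from a tiling, following
Dr\'apal \cite{Drapal}.

We identify the entry $(x,y,-x-y)$ of $C_q$ with the point $(x,y)$ of the
torus $\Z_q^2$. For a nonzero integer $s$, the {\it triangle}
$\langle x,y;s\rangle$ is the triple $(x,y,-x-y-s)$ with mark $s$. Its {\it
vertices} of types $1$, $2$ and $3$ are the points
$$
(x+s,y),\qquad (x,y+s),\qquad (x,y),
$$
respectively. The vertex of type $i$ is the entry of $C_q$ that we reach from
the triple by changing its $i$th coordinate.

\begin{lemma}\label{lemtrade}
Let $F$ be a family of triangles and let $W$ be the set of their vertices.
Suppose that every point of $W$ occurs exactly once as a vertex of each of
the three types. Then $(C_q\setminus W)\cup F$ is a marked square, where the
entries of $C_q\setminus W$ have mark $0$.
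\end{lemma}
\begin{proof}
Consider a line in the $i$th direction, and let $v$ be its entry in $C_q$.
The triangles on this line are exactly those whose vertex of type $i$ is $v$.
There is one such triangle if $v\in W$, and none otherwise.
\end{proof}

A {\it tile} is a geometric square $[x,x+s]\times[y,y+s]$, $s>0$, with integer
corners. It gives two triangles
$$
\langle x,y;s\rangle\qquad\text{and}\qquad\langle x+s,y+s;-s\rangle ,
$$
whose marks sum to $0$. Each of the corners $(x,y)$ and $(x+s,y+s)$ occurs
once as a vertex, and it has type $3$. Each of the corners $(x+s,y)$ and
$(x,y+s)$ occurs twice, with types $1$ and $2$. Call a point {\it regular} if
it is a corner of exactly two tiles and these tiles lie in adjacent quadrants
at the point. A regular point is a corner of the first sort for one tile and
of the second sort for the other. So it occurs exactly once with each type.

Consider a rectangle with integer sides $r<h$ and choose one of its short
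sides. Its {\it Euclidean tiling} is defined as follows. Starting from the
chosen side, cut off tiles with side $r$ as long as possible. If a rectangle
remains, tile it in the same way.

\begin{lemma}\label{lemeuclid}
The Euclidean tiling has the following properties.

$(1)$ Each corner of the rectangle is a corner of one tile. All other corners
of tiles are regular.

$(2)$ If a corner of a tile lies on a long side of the rectangle, then its
distance from the chosen short side is a multiple of $r$ or is greater than
$h-r$.

$(3)$ The positive marks of the resulting triangles have a cover of weight at
most $3r$. The same is true for the absolute values of the negative marks.
\end{lemma}
\begin{proof}
(1) At each step, the sides of the untiled rectangle contain no earlier
corners except for their endpoints. The next cut therefore creates two new
corners. Each of them belongs to the tile that is cut off and to the
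remaining rectangle, in adjacent quadrants. Every corner of the remaining
rectangle later becomes a corner of exactly one tile inside it.

(2) After the tiles with side $r$ are cut off, a rectangle of size
$r'\times r$ remains, where $0\leq r'<r$.

(3) The positive triangles of the tiles with side $r$ lie in one hyperplane,
which is given by a long side of the rectangle. Their negative triangles lie
in the hyperplane given by the other long side. Each hyperplane needs weight
$r$. By induction, the sides of the tiles in the Euclidean tiling of an
$r'\times r$ rectangle sum to at most $r'+r<2r$. We cover these remaining
triangles one at a time.
\end{proof}

The next lemma chooses the sizes so that grid points avoid the corners of the
tiles.

\begin{lemma}\label{lemsizes}
Let $q$ be sufficiently large, let $M$ be the power of $2$ with
$q^{0.3}/2<M\leq q^{0.3}$, and let $1\leq a\leq q^{0.02}$ be an integer. There
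are positive integers $d$ and $r$ such that
$$
q=aMd+r,\qquad r\leq16q^{0.62},\qquad r<d,
$$
and no number $jd$ with $0<j<M$ is a multiple of $r$.
\end{lemma}
\begin{proof}
Since $M^4>q$, the number $q$ has at most three prime divisors greater than
$M$. By Bertrand's postulate, the interval $(M,16M]$ contains at least four
primes. Choose a prime $p$ in this interval that does not divide $q$. Since
$a<M<p$, it is coprime to $aM$. Take $r\in[1,paM]$ with $r\equiv q\pmod{aM}$
and $r\equiv0\pmod p$. Then $r\leq16aM^2\leq16q^{0.62}$, and
$d=(q-r)/(aM)\geq q^{0.68}/2>r$. The prime $p$ divides $r$, but it divides
neither $d$ nor any $j$ with $0<j<M$.
\end{proof}

Put $h=Md$. For $0<j<M$ we have $jd\leq h-d<h-r$. So Lemmas \ref{lemeuclid}
(2) and \ref{lemsizes} imply

\begin{corollary}\label{corfree}
In the Euclidean tiling of a rectangle with sides $r$ and $h$, no point of a
long side at distance $jd$, $0<j<M$, from the chosen short side is a corner
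of a tile.
\end{corollary}

\section{Counterexamples of every large order}

\begin{proof}[of Proposition \ref{proptri}]
Apply Lemma \ref{lemsizes} to the order $m$ with $a=1$. Then $m=h+r$, where
$h=Md$. Let $F$ consist of the triangles
$$
A=\langle r,0;h\rangle,\qquad B=\langle0,h;r\rangle
$$
and the triangles of the Euclidean tiling of $[0,r]\times[0,h]$, started from
the side $y=0$. Together they dissect a triangle with side $m$.

We check the hypothesis of Lemma \ref{lemtrade}. The rectangle embeds in the
torus, because $r,h<m$. By Lemma \ref{lemeuclid} (1), only its four corners
need attention. The vertices of $A$ of types $1,2,3$ are $(0,0)$, $(r,h)$,
$(r,0)$. The vertices of $B$ of types $1,2,3$ are $(r,h)$, $(0,0)$, $(0,h)$.
The tiles supply type $3$ at $(0,0)$ and $(r,h)$, and they supply types $1$
and $2$ at $(r,0)$ and $(0,h)$. So we obtain a marked square, and its sum of
marks is $h+r=m$.

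The grid points of $A$ are the points $(r+id,jd)$ with $0\leq i,j<M$ and
$0<i+j\leq M$. If $i>0$, then $r<r+id<m$, so the point is outside the
rectangle. If $i=0$, then the point is not a corner of a tile by Corollary
\ref{corfree}. Thus all grid points of $A$ are entries with mark $0$, and we
can apply Lemma \ref{lemgasket} to $A$.

The sum of marks remains $m$. The positive marks now belong to the entries of
kind (a), to $B$ and to the triangles of the tiling. Hence, for large $m$,
$$
\tau^+\leq3M^{0.92}d+r+3r\leq 3mM^{-0.08}+4r\leq4m^{0.976}+64m^{0.62}
\leq m^{0.98}/3 .
$$
\end{proof}

In the last construction we apply the Sierpi\'nski trade to the negative
triangles of a narrow strip. This makes $\tau^-$ much smaller than the height
of the strip, while $\tau^+$ stays below $q/(2K)$.

\begin{proof}[of Proposition \ref{propstrip}]
Let $M=2^\ell$ be as in Lemma \ref{lemsizes}, and put $a=4K\ell$. For large
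$q$ we have $a\leq q^{0.02}$. So Lemma \ref{lemsizes} gives $q=ah+r$, where
$h=Md$.

Tile the strip $0\leq x\leq h$ of the torus by the {\it big tiles}
$$
[0,h]\times[ih,(i+1)h],\qquad i=0,\dots,a-1,
$$
and by the Euclidean tiling of the rectangle $[0,h]\times[ah,q]$, started from
the side $x=0$. Recall that $y=q$ is identified with $y=0$. The points
$(0,ih)$ and $(h,ih)$, $0\leq i\leq a$, are regular. All other corners are
regular by Lemma \ref{lemeuclid} (1). So Lemma \ref{lemtrade} gives a marked
square.

The $i$th big tile gives the negative triangle
$N_i=\langle h,(i+1)h;-h\rangle$, whose mark is $M\cdot(-d)$. The grid points
of $N_i$ are
$$
(h-jd,\ (i+1)h-j'd),\qquad 0\leq j,j'<M,\quad 0<j+j'\leq M .
$$
Their second coordinate lies in $(ih,(i+1)h]$, so different triangles $N_i$
have no common grid points. If $j'>0$, then the grid point lies strictly
between two sides of the big tile and is not a corner of any tile. If $j'=0$,
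then it is $((M-j)d,(i+1)h)$ with $0<j<M$. This point is not a corner of a big
tile. It lies in the rectangle only if $i=a-1$, and then it is not a corner
by Corollary \ref{corfree}.

Thus we can apply Lemma \ref{lemgasket} to $N_0,\dots,N_{a-1}$ in turn, with
$-d$ in place of $d$. Let $L$ be the resulting marked square. It still
contains the entry $e=\langle0,0;h\rangle$, and $\delta(e)=h$.

The negative marks of $L$ belong to the entries of kind (a) and to the
triangles of the Euclidean tiling. Since $r<d$, we get
$$
\tau^-\leq3aM^{0.92}d+3r\leq6aM^{0.92}d=24K\ell M^{-0.08}h .
$$
We have $K^2\leq q^{0.02}$, $\ell\leq\log_2q$ and $M^{0.08}\geq q^{0.024}/2$.
Hence $K\tau^-<h=\delta(e)$ for large $q$.

The positive marks of $L$ form three groups.
\begin{itemize}
\item The positive triangles of the big tiles lie in the hyperplane $x=0$.
They are covered by weight $h$.
\item All triangles $N_i$ have the same first coordinate $h$. So, by Lemma
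\ref{lemgasket}, all entries of kind (b) have one common cover of weight
$\ell h/2$.
\item The positive triangles of the Euclidean tiling are covered by weight
$3r\leq h$.
\end{itemize}
Hence $\tau^+\leq2h+\ell h/2\leq\ell h$ for large $q$, and
$K\tau^+\leq ah/4<q/2$.
\end{proof}

\section{Appendix}

We write out the square of order $m=2^\ell$ from Proposition \ref{prop2}. For
$0\leq x,y<m$, the sets $T_s$ in the proof of Lemma \ref{lemgasket} give the
following mark in the cell $(x,y)$:
\begin{itemize}
\item $\delta(x,y)=1$ if the binary expansions of $x$ and $y$ have no common
one;
\item $\delta(x,y)=-2^i$ if their only common one has value $2^i$, and both
$x$ and $y$ are divisible by $2^i$;
\item $\delta(x,y)=0$ otherwise.
\end{itemize}
After the symbols are renamed by $z\mapsto-z$, the cell $(x,y)$ contains the
symbol
$$
x+y+\delta(x,y) \bmod m .
$$
For $m=64$ this is the counterexample of Theorem \ref{th64}. To illustrate the
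pattern, we show the marks and the square for $m=8$.
$$
\begin{array}{rrrrrrrr}
1&1&1&1&1&1&1&1\\
1&-1&1&-1&1&-1&1&-1\\
1&1&-2&0&1&1&-2&0\\
1&-1&0&0&1&-1&0&0\\
1&1&1&1&-4&0&0&0\\
1&-1&1&-1&0&0&0&0\\
1&1&-2&0&0&0&0&0\\
1&-1&0&0&0&0&0&0
\end{array}
\qquad\qquad
\begin{array}{cccccccc}
1&2&3&4&5&6&7&0\\
2&1&4&3&6&5&0&7\\
3&4&2&5&7&0&6&1\\
4&3&5&6&0&7&1&2\\
5&6&7&0&4&1&2&3\\
6&5&0&7&1&2&3&4\\
7&0&6&1&2&3&4&5\\
0&7&1&2&3&4&5&6
\end{array}
$$

\end{document}
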